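# Beyond marginal sums: $b$-positivity for almost all profiles and the Matching-Jack conjecture for large parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapuy–Dołęga and Ben Dali proved the two positivity conjectures of Goulden and Jackson for marginal sums, in which only two of the indexing partitions are prescribed. We prove positivity of individual coefficients, with all the partitions prescribed. The positivity asserted by the $b$-conjecture holds for a proportion $1-o(1)$ of all profiles of size $n$. The Matching-Jack conjecture holds whenever all parts are at least $K\log n$, and for further families. Both results hold for constellations with any fixed number of colours.

## 1. Introduction

Fix $k\ge1$, and put $N=k+2$ and $\alpha=1+b$. A *profile of size $n$* is a tuple $\boldsymbol\mu=(\mu^1,\dots,\mu^N)$ of partitions of $n$. Write
$$s=\sum_i\ell(\mu^i),\qquad z=\prod_i z_{\mu^i},\qquad g=kn+2-s,\qquad p_{\boldsymbol\mu}=\prod_i p^{(i)}_{\mu^i}.$$
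Let $J_\kappa$ be the integral Jack functions, which are orthogonal for $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$. Define
$$\tau=\sum_\kappa\frac{J_\kappa(p^{(1)})\cdots J_\kappa(p^{(N)})}{\langle J_\kappa,J_\kappa\rangle},\qquad
c_{\boldsymbol\mu}=z_{\mu^1}\alpha^{\ell(\mu^1)}[p_{\boldsymbol\mu}]\tau,\qquad
h_{\boldsymbol\mu}=n\alpha\,[p_{\boldsymbol\mu}]\log\tau .$$
The *Matching-Jack conjecture* asserts that $c_{\boldsymbol\mu}\in\mathbb N[b]$. The *$b$-conjecture* asserts that $h_{\boldsymbol\mu}\in\mathbb N[b]$. They are due to Goulden and Jackson [GJ] for $k=1$, and are stated for all $k$ in [BD1].

### Previous results

- Dołęga and Féray [DF1, DF2] proved that $c_{\boldsymbol\mu}$ and $h_{\boldsymbol\mu}$ are polynomials. Ben Dali [BD2] proved that $c_{\boldsymbol\mu}\in\mathbb Z[b]$. The preprint [R] proves integrality for a two-parameter version of the connected coefficients, and conjectures its positivity.
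- The strongest general positivity results concern *marginal sums*: two partitions are fixed, and the others are summed over with only their lengths fixed. Chapuy and Dołęga [CD] proved that these sums of $h$ lie in $\mathbb N[b]$. The main theorem of Ben Dali [BD1, Theorem 1.4] is the same statement for $c$. For $k=1$ this includes the individual coefficients in which one partition is $(n)$.
- Burchardt [Bu] and Ben Dali [BD1] interpreted the top-degree part of $c$.
- For $k=1$ and one partition equal to a hook $(r,1^{n-r})$, Thibon [Th] obtains positivity when $g\le4$, and by exact computation when $r\le9$.

To our knowledge, no positivity theorem was known for a positive proportion of the individual coefficients.

### New results

Call a profile *$(A,\delta)$-tame* if
$$L:=\sum_{i}\sum_{x\text{ a part of }\mu^i}2^{-x}\le A\sqrt n\qquad\text{and}\qquad s\le\frac{\delta n}{\log n}.$$

**Theorem 1.** *There is $\delta=\delta(k)>0$ with the following property. For every $A\ge1$ there is $n_0=n_0(k,A)$ such that every $(A,\delta)$-tame profile of size $n\ge n_0$ satisfies*
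$$h_{\boldsymbol\mu}=\sum_{i=0}^{\lfloor g/2\rfloor}a_i\,b^{g-2i}(1+b)^i\qquad\text{with all }a_i>0 .$$
*The proportion of all profiles of size $n$ for which this conclusion holds tends to $1$.*

This is stronger than nonnegativity of the coefficients in $b$.

**Theorem 2.** *There is $K=K(k)$ with the following property. Let $D$ be the maximum over $i$ of the smallest part of $\mu^i$. Suppose that $D\ge K$, and that each $\mu^i$ satisfies at least one of these conditions:*

1. *all its parts are at least $K\log n$;*
2. *its parts are distinct;*
3. *it has at most $\sqrt D$ parts.*

*Then $c_{\boldsymbol\mu}\in\mathbb N[b]$, so the Matching-Jack conjecture holds for $\boldsymbol\mu$.*

For example, suppose that all parts of $\lambda$ and $\mu$ are at least $\max(K,K\log n,l_1^2,\dots,l_k^2)$. Then *every summand* of Ben Dali's marginal sum $c^\lambda_{\mu,l_1,\dots,l_k}$ lies in $\mathbb N[b]$.

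Both theorems follow from an asymptotic formula at complex values of $\theta=1/\alpha$. Put
$$H(\theta)=\frac zn\,\theta^g h_{\boldsymbol\mu},\qquad G(\theta)=\frac{n!^{k+1}}{\prod_{i=1}^{n-1}(i+\theta)},\qquad \mathbb D_+=\{|\theta|\le1,\ \operatorname{Re}\theta\ge0\}.$$
Let $f_i$ be the number of parts of $\mu^i$ equal to $1$. Set $Z_0=\exp(-(f_1f_2+f_1f_3+f_2f_3)/n)$ if $k=1$, and $Z_0=1$ if $k\ge2$.

**Theorem 3.** *There is $\delta=\delta(k)>0$ such that, for each fixed $A$, uniformly over $(A,\delta)$-tame profiles and $\theta\in\mathbb D_+$,*
$$H(\theta)=Z_0\big(G(\theta)+(-\theta)^gG(1/\theta)\big)+O\big(n^{-1/24}|G(\theta)|\big).$$

**Scope.** The full conjectures remain open. Tame profiles have large genus, so our results do not replace the marginal-sum theorems in small genus. For $h$ we prove positivity and do not address integrality. We do not construct an explicit statistic on matchings.

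**Method and credit.** At $b=0$, the dominance of the trivial and sign characters in the Frobenius formula is a classical theme; see for example [LS]. We prove a connected version for complex Jack parameter and deduce a zero-free region, which forces positivity. The basis $b^{g-2i}(1+b)^i$ comes from La Croix [La]. Inverting the Pieri rule is in the spirit of [LaS]. Our passage from crude bounds to bounds on a $1/n$-expansion resembles the polynomial method of [CGTV].

Throughout, $C$ denotes a constant depending only on $k$, and $C_A$ one depending on $k$ and $A$. Their values may change from line to line.

## 2. Preliminaries

### 2.1. Quoted facts

A box in row $i$ and column $j$ has content $\gamma=j-1-\theta(i-1)$. Write $a,l$ for its arm and leg, and set
$$d_\kappa=\prod_{\square\in\kappa}(a+\theta(l+1)),\qquad d'_\kappa=\prod_{\square\in\kappa}(a+1+\theta l).$$
Facts (J1)–(J5) are standard [M, VI.6 and VI.10], [St]. In them, $\kappa,\mu\vdash n$.

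**(J1)** $\langle J_\kappa,J_\kappa\rangle=\alpha^{2n}d_\kappa d'_\kappa$. Define $Q_\kappa$ by $J_\kappa=\alpha^nd'_\kappa Q_\kappa$, and write $Q_n=Q_{(n)}$. Then $\langle p_\mu,Q_n\rangle=1$.

**(J2)** $[p_\mu]J^{(\alpha)}_\kappa=(-\alpha)^{n-\ell(\mu)}[p_\mu]J^{(1/\alpha)}_{\kappa'}$.

**(J3)** Let $\mathsf b_\kappa(\square)=\frac{a+\theta(l+1)}{a+1+\theta l}$ for $\square\in\kappa$, and $\mathsf b_\kappa(\square)=1$ otherwise. For a horizontal strip $\kappa/\rho$, let $\varphi_{\kappa/\rho}$ be the product of $\mathsf b_\kappa/\mathsf b_\rho$ over the boxes in columns meeting the strip. Let $\psi_{\kappa/\rho}$ be the product of $\mathsf b_\rho/\mathsf b_\kappa$ over the boxes in the other columns. Summing over horizontal $m$-strips,
$$Q_mQ_\rho=\sum_\kappa\psi_{\kappa/\rho}Q_\kappa,\qquad Q_m^\perp Q_\kappa=\sum_\rho\varphi_{\kappa/\rho}Q_\rho .$$

**(J4)** $\sum_\mu u^{\ell(\mu)}[p_\mu]J_\kappa=\prod_{\square\in\kappa}(u+\alpha\gamma)$.

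**(J5)** With $\partial_i=\partial/\partial p_i$, the function $\widetilde J_\kappa=\theta^nJ_\kappa(p/\theta)$ is an eigenfunction, with eigenvalue $\Gamma(\kappa)=\sum_{\square\in\kappa}\gamma$, of
$$\frac12\sum_{i,j}\big(\theta\,ij\,p_{i+j}\partial_i\partial_j+(i+j)p_ip_j\partial_{i+j}\big)+\frac{1-\theta}2\sum_i i(i-1)p_i\partial_i .$$

**(J6)** The coefficients of $J_\kappa$ in the monomial basis lie in $\mathbb N[\alpha]$ [KS].

**(P)** We have $c_{\boldsymbol\mu}\in\mathbb Z[b]$, $h_{\boldsymbol\mu}\in\mathbb Q[b]$ and $\deg h_{\boldsymbol\mu}\le g$. In particular $h_{\boldsymbol\mu}=0$ if $g<0$. For $k=1$ see [BD2] and [DF2, Theorem 1.2]. For general $k$ use [BD1, Proposition 6.1 and Theorem 6.5].

### 2.2. Character bounds

Put
$$\chi^\kappa_\mu=\langle p_\mu,Q_\kappa\rangle,\qquad X^\kappa_\mu=d'_\kappa\chi^\kappa_\mu=z_\mu\theta^{n-\ell(\mu)}[p_\mu]J_\kappa=z_\mu[p_\mu]\widetilde J_\kappa .$$
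By (J2) and (J6), $X^\kappa_\mu=\pm z_\mu[p_\mu]J^{(\theta)}_{\kappa'}$ is a polynomial in $\theta$ of degree at most $n-\ell(\mu)$. Write $d_\kappa d'_\kappa=\prod_{(u,v)}(u+v\theta)$, where each box supplies the two pairs $(a,l+1)$ and $(a+1,l)$.

**Lemma 4.**

(a) *For $0\le\theta\le1$, $\ |X^\kappa_\mu|\le2^nn!$.*

(b) *For $\theta>0$, $\ \theta^{\ell(\mu)}(X^\kappa_\mu)^2\le z_\mu d_\kappa d'_\kappa$.*

(c) *For complex $\theta$ with $t=|\theta|>0$, $\ |X^\kappa_\mu|\le \sqrt{z_\mu}\,t^{-\ell(\mu)/2}\prod_{(u,v)}(\sqrt u+\sqrt{vt})$.*

*Proof.* (a) Up to sign, $X^\kappa_\mu$ is the Hall pairing of $p_\mu$ with $J^{(\theta)}_{\kappa'}$. The absolute values of the coefficients of $p_r$ in the complete homogeneous basis sum to $2^r-1$. By (J6), each monomial coefficient of $J_{\kappa'}^{(\theta)}$ lies between $0$ and its value at $\theta=1$. That value is a hook product times a Kostka number, so it is at most $n!$.

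(b) Keep one term in the power-sum expansion of $\langle J_\kappa,J_\kappa\rangle$.

(c) Consider the rational function
$$\zeta\longmapsto\frac{\zeta^{2\ell(\mu)}X^\kappa_\mu(\zeta^2)^2}{z_\mu\prod_{(u,v)}(\sqrt u-\mathrm i\sqrt v\,\zeta)^2}.$$
By (b), its modulus is at most $1$ on $\mathbb R\setminus\{0\}$, so it has no pole at $0$ or $\infty$. Its other possible poles lie in the open lower half-plane. By the maximum principle, its modulus is at most $1$ on the closed upper half-plane. Every $\theta$ has a square root there. ∎

### 2.3. The cumulant expansion

A *set of parts* is a finite set $S$ whose elements carry a colour in $\{1,\dots,N\}$ and a positive integer value. Let $s(S)$ be its cardinality, and let $S^i$ be the partition formed by the values of colour $i$. Call $S$ *balanced* if all the $|S^i|$ are equal, and then denote their common value by $|S|$. We regard a profile as a balanced set $\mathcal P$, so equal parts are distinguished.

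For balanced $B$ and $\kappa\vdash|B|$, put
$$T_\kappa(B)=\frac{\prod_iX^\kappa_{B^i}}{d_\kappa d'_\kappa}=w_\kappa\prod_i\chi^\kappa_{B^i},\qquad w_\kappa=\frac{(d'_\kappa)^{k+1}}{d_\kappa},\qquad F(B)=\sum_\kappa T_\kappa(B).$$
Then $F(\mathcal P)=z\alpha^{s-kn}[p_{\boldsymbol\mu}]\tau$. Define $F^c$ and $E$ by the same formula with $\log\tau$ and $1/\tau$ in place of $\tau$. The chain rule gives
$$F^c(\mathcal P)=\sum_\pi(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}\ \sum_{\kappa_B\vdash|B|}T_{\kappa_B}(B),\tag{1}$$
$$F(\mathcal P)=\sum_\pi\prod_{B\in\pi}F^c(B),\qquad E(\mathcal P)=\sum_\pi(-1)^{\#\pi}(\#\pi)!\prod_{B\in\pi}F(B)=\sum_\pi\prod_{B\in\pi}(-F^c(B)).\tag{2}$$
Here $\pi$ runs over the partitions of $\mathcal P$ into nonempty balanced blocks, and $E(\varnothing)=1$.

We have $H=\theta F^c(\mathcal P)$. By (P), this is a polynomial of degree at most $g$.

A *term* is the summand of (1) indexed by $\pi$ and $(\kappa_B)$. Its boxes, rows and columns are those of all the diagrams $\kappa_B$. By (J2), a term evaluated at $\theta$ equals $(-\theta)^{g-2}$ times the transposed term evaluated at $1/\theta$. Hence
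$$H(\theta)=(-\theta)^gH(1/\theta).\tag{3}$$
The term with a single row is
$$M_n=\frac{n!^{k+1}}{\theta(\theta+1)\cdots(\theta+n-1)}=\frac{G(\theta)}\theta .$$

## 3. Terms without a long row

Fix $0<\varepsilon\le1/10$. Call a row or column *long* if its length is at least $(1-\varepsilon)n$. Let
$$\mathcal D_n=\{\theta\in\mathbb D_+:|\theta|\ge\tfrac1{2n}\}\cup\{\theta:|\theta|=\tfrac1{2n}\}.$$
Given $\theta\in\mathcal D_n$, call a term *negligible* if it has no long row, and either it has no long column or $|\theta|\le1/2$.

**Proposition 5.** *If $s\le\varepsilon n/(20\log n)$ and $n$ is large, the moduli of the negligible terms sum to at most $e^{-\varepsilon n/5}|M_n|$, for every $\theta\in\mathcal D_n$.*

*Proof.* Let $t=|\theta|$. For a pair $(u,v)$, put $x=\max(u,vt)$ and $\xi=\sqrt{\min(u,vt)/x}$. Then
$$|u+v\theta|\ge x(1+\xi)^{-2}.$$
This is clear if $\operatorname{Re}\theta\ge0$ or $u=0$. Otherwise $vt\le1/2\le u/2$, and $|u+v\theta|\ge x(1-\xi^2)\ge x/(1+2\xi^2)$.

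Let $\phi(u,v)=\sqrt{\max(u,v)}+31\sqrt{\min(u,v)}$, which is nondecreasing in each variable. Since $(1+\xi)^5\le1+31\xi$ on $[0,1]$,
$$\frac{(\sqrt u+\sqrt{vt})^N}{|u+v\theta|}\le x^{k/2}(1+\xi)^{k+4}\le\phi(u,vt)^k .$$
Lemma 4(c) therefore gives
$$\prod_B|T_{\kappa_B}(B)|\le\sqrt z\,t^{-s/2}\,Y^k,\qquad Y=\prod_\square\phi(a+1,t(l+1))^2 .\tag{4}$$

Put $\eta=a+l+1$ and $\eta_*=\min(a,l)+1$. The factor of a box in $Y$ is at most
$$\eta\big(1+44\sqrt{\eta_*/\eta}\big)^2 .$$
It is at most half of this if $t\le1/2$, $a=0$ and $l\ge1$.

Let $\mathsf H=\prod_\square\eta$, and let $q$ be the number of boxes with $\eta<n^{0.9}$. A box with $\eta_*\ge n^{0.8}$ lies in one of at most $n^{0.2}$ rows and in one of at most $n^{0.2}$ columns. So there are at most $n^{0.4}$ such boxes. Every remaining box has $\eta_*/\eta\le n^{-0.1}$. Thus
$$\prod_\square\eta\big(1+44\sqrt{\eta_*/\eta}\big)^2\le e^{o(n)}45^{2q}\,\mathsf H .$$

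The hook of a box contains $\eta-1$ other boxes, all of smaller hook length. Hence the $i$-th smallest hook length is at most $i$. This gives $\mathsf H\le n!$ and $\mathsf H\le n!\,n^{0.9q}/q!$. It follows that $45^{4q}\mathsf H\le n!\exp(45^4n^{0.9})$, and so
$$45^{2q}\,\mathsf H\le e^{o(n)}\sqrt{n!\,\mathsf H}.$$

We claim that every negligible term satisfies
$$Y\le e^{o(n)}2^{-\varepsilon n/2}\,n!.\tag{5}$$
If it has a long column, then $t\le1/2$, and at least $(1-2\varepsilon)n-1$ boxes have $a=0$ and $l\ge1$. Their factors $1/2$ prove (5).

Suppose instead that it has no long row or column. Give the box $(i,j)$ of any diagram the level $i+j-1$. If $i,j\ge2$, then $ij\le n$ forces the level to be at most $n/2+1$. So there are at most $(1-\varepsilon)n$ levels. By the hook formula, $n!/\mathsf H$ counts the standard fillings of the disjoint union of the diagrams. Filling level by level, in any order within each level, gives $n!/\mathsf H\ge2^{\varepsilon n}$, because $m!\ge2^{m-1}$. This proves (5).

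It remains to count terms. We have $\sum_\pi(\#\pi-1)!\le s^s$ and $z\le n^s$. An integer $m$ has at most $e^{3\sqrt m}$ partitions, so each $\pi$ admits at most $e^{3\sqrt{ns}}=e^{o(n)}$ choices of diagrams. By (4) and (5), the total is at most
$$e^{o(n)}(2n)^{2s}2^{-\varepsilon n/2}n!^k\le e^{-\varepsilon n/5}n!^k .$$
Finally, $|M_n|\ge n!^k$ for $|\theta|\le1$. ∎

## 4. An exact expansion of the terms with a long row

### 4.1. Removing the first row

Write $(m,\sigma)$ for the partition with first row $m$ and remaining rows $\sigma$. Define
$$W_m(\sigma)=\prod_{\square\in\sigma}\frac{m-\gamma}{m-\gamma-1+\theta},\qquad
V_m(\sigma)=\prod_{\square\in\sigma}\Big(\frac{m-\gamma+\theta}{m-\gamma}\Big)^{k+1}\frac{m-\gamma-1+\theta}{m-\gamma-1+2\theta},$$
and $\Pi_\sigma(m)=\prod_{j\le\sigma_1}(m-j+1+\theta\sigma'_j)$. Computing the hooks of the first row, and telescoping in each column, gives
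$$d'_{(m,\sigma)}=d'_\sigma\,(m-\sigma_1)!\,\Pi_\sigma(m),\qquad w_{(m,\sigma)}=M_m\,w_\sigma V_m(\sigma).\tag{6}$$

For $m\ge|\sigma|$, the Pieri rule reads
$$Q_mQ_\sigma=\sum_\rho\varphi_{\sigma/\rho}\frac{W_{m'}(\sigma)}{W_{m'}(\rho)}\,Q_{(m',\rho)},\qquad m'=m+|\sigma|-|\rho|,\tag{7}$$
where $\sigma/\rho$ runs over all horizontal strips. Indeed, the columns of $(m',\rho)$ that miss $(m',\rho)/\sigma$ are exactly those that meet $\sigma/\rho$. In $\psi_{(m',\rho)/\sigma}$, the first-row boxes of $(m',\rho)$ in these columns give the quotient of the $W$'s. The other factors give $\varphi_{\sigma/\rho}$.

Treat $m$ as an indeterminate, and define linear maps $\beta_m$ on symmetric functions recursively by
$$\beta_mQ_\sigma=Q_\sigma-\sum_{\rho\ne\sigma}\varphi_{\sigma/\rho}\frac{W_{m'}(\sigma)}{W_{m'}(\rho)}\,\beta_{m'}Q_\rho .\tag{8}$$
Put $x_{\sigma,\nu}(m)=\langle p_\nu,\beta_mQ_\sigma\rangle$. This vanishes if $|\nu|>|\sigma|$.

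For $\mu\vdash m+|\sigma|$ we have $\langle p_\mu,Q_mQ_\sigma\rangle=\sum_{\nu\subseteq\mu}\langle p_\nu,Q_\sigma\rangle$, where $\nu$ runs over all $2^{\ell(\mu)}$ subsets of the parts of $\mu$. Induction on $|\sigma|$ using (7) gives
$$\chi^{(m,\sigma)}_\mu=\sum_{\nu\subseteq\mu}x_{\sigma,\nu}(m)\qquad(m\ge|\sigma|).\tag{9}$$

For $j\ge0$ and a set of parts $S$, define a rational function of $n$ and $\theta$ by
$$R_{j,S}=\prod_{i=0}^{j-1}\frac{n-1-i+\theta}{(n-i)^{k+1}}\ \sum_{\substack{S=B\sqcup U\\ B\text{ balanced}}}E(B)\sum_{\sigma\vdash j-|B|}w_\sigma V_{n-j}(\sigma)\prod_{i=1}^Nx_{\sigma,U^i}(n-j).\tag{10}$$
Here $B$ may be empty, and the prefactor is $M_{n-j}/M_n$. Note that $R_{j,S}=0$ unless $|S^i|\le j$ for all $i$, and that $R_{0,\varnothing}=1$.

For $j<n/2$, let $F^c_j$ be the sum of the terms whose longest row has length $n-j$. This row lies in a unique block. Let $B$ be the union of the other blocks. Then (1), (2), (6) and (9) give
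$$F^c_j/M_n=\sum_{S\subseteq\mathcal P}R_{j,S}(n,\theta).\tag{11}$$

The denominator factors in (10) that involve $n$ have the form $n+u+v\theta$ with $|u|,|v|\le2j$. Expand at $n=\infty$:
$$R_{j,S}=\sum_{r\ge kj}R_{j,S,r}(\theta)\,n^{-r}.$$

### 4.2. Cancellation

For typical profiles, individual terms are much larger than their sum. The next lemma accounts for the cancellation.

**Lemma 6.**

(a) *$R_{j,S,r}$ is a polynomial in $\theta$ of degree at most $2r-s(S)$. In particular it vanishes if $s(S)>2r$.*

(b) *Suppose $j\ge1$ and $s(S)=2r$. Then $R_{j,S,r}=0$ unless $k=1$, $r=j$, and all parts of $S$ equal $1$. In that case, with $q_i=\ell(S^i)$,*
$$R_{j,S,r}=q_1!\,q_2!\,q_3!\,[y_1^{q_1}y_2^{q_2}y_3^{q_3}]\exp(-y_1y_2-y_1y_3-y_2y_3).$$

*Proof.* **Step 1: there are no poles at $\theta\ne0$.** Call a map between homogeneous spaces of symmetric functions *regular* if its matrix in the power-sum bases has entries in $\mathbb Q[\theta^{\pm1}][[1/n]]$.

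The matrix entries of $J_\sigma\mapsto([p_\nu]J_\sigma)J_\sigma$ are the three-partition coefficients $c_{(\lambda,\mu,\nu)}$. So this map is regular by (P). By (J4), any operator that is diagonal on Jack functions, with eigenvalue a symmetric polynomial in the contents over $\mathbb Q[\theta]$, is also regular. Hence so are the diagonal operators $W_m^{\pm1}$ and $V_m$, whenever $m-n$ is a fixed integer.

The maps $Q_i^\perp$ are regular, and (8) says
$$\beta_m=\mathrm{id}-\sum_{i\ge1}\beta_{m+i}W_{m+i}^{-1}Q_i^\perp W_{m+i}.$$
By induction on the degree, the components of $\beta_m$ are regular.

The pairings of the tensor $\sum_{\sigma\vdash j-|B|}w_\sigma Q_\sigma^{\otimes N}$ with power sums are values of $F$. They are Laurent polynomials by (P), as are the values of $E$. The inner sum in (10) is obtained from this tensor by applying $V_{n-j}$ to one factor, then $\beta_{n-j}$ to every factor, and pairing with power sums. Therefore $R_{j,S,r}\in\mathbb Q[\theta^{\pm1}]$.

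**Step 2: there is no pole at $0$.** Put
$$\Phi=\theta\log\sum_\kappa e^{u\Gamma(\kappa)}\frac{\prod_i\widetilde J_\kappa(p^{(i)})}{d_\kappa d'_\kappa}.$$
By (J5), applied in the first alphabet,
$$2\partial_u\Phi=\sum_{i,j}\Big(ij\,p_{i+j}(\partial_i\Phi\,\partial_j\Phi+\theta\partial_i\partial_j\Phi)+(i+j)p_ip_j\partial_{i+j}\Phi\Big)+(1-\theta)\sum_ii(i-1)p_i\partial_i\Phi .$$
At $u=0$, the coefficients of $\Phi$ are the polynomials $H/z$. The equation shows that all its Taylor coefficients in $u$ also have coefficients in $\mathbb Q[\theta]$. Let $\Gamma$ denote the total content of a term. We conclude that, for every $f\in\mathbb Q[x]$,
$$\theta\sum_{\text{terms}}(\text{term})\cdot f(\Gamma)\in\mathbb Q[\theta].\tag{12}$$

At $\theta=0$, $\Gamma$ is the sum of $\binom m2$ over the row lengths $m$. Fix $j$ and let $n$ be large. A term has a row of length at least $n-j$ if and only if $\Gamma|_{\theta=0}\ge\binom{n-j}2$. Indeed, if it has no such row, convexity gives
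$$\Gamma|_{\theta=0}\le\binom{n-j-1}2+\binom{j+1}2<\binom{n-j}2 .$$
Choose $f$ by Hermite interpolation. It should agree with $1$ at the integers from $\binom{n-j}2$ to $\binom n2$, and with $0$ at the smaller nonnegative integers, to an order exceeding the pole order of every term. Then (12) shows that $\theta(F^c_0+\dots+F^c_j)$ has no pole at $0$. Since $G(0)\ne0$, neither does $F^c_j/M_n$.

Now let $S$ satisfy $|S^i|\le j$ for all $i$. Complete it to a profile of large size $n$ by adding one part of each colour. For this profile, the right side of (11) is $\sum_{S'\subseteq S}R_{j,S'}$. By induction on $S$, the function $R_{j,S}(n,\cdot)$ has no pole at $0$ for all large integers $n$. So $\theta$ does not divide the reduced denominator of $R_{j,S}$. The denominator factors involving $n$ are monic in $n$, and hence no $R_{j,S,r}$ has a pole at $0$.

**Step 3: the degree.** Expand the coefficients of series in $1/n$ at $\theta=\infty$, and give $\theta^in^{-r}$ the *weight* $i-2r$. Each of $W^{\pm1}$, $V$ and $n^{kj}M_{n-j}/M_n$ equals $1$ plus terms of negative weight.

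The function $\mathsf b_\sigma(\square)$ has degree $1$ in $\theta$ if $l=0$, and degree $0$ otherwise. Also $\deg d_\sigma=|\sigma|$ and $\deg d'_\sigma=|\sigma|-\sigma_1$. Consequently
$$\deg\varphi_{\sigma/\rho}=\sigma_1-\rho_1,\qquad\deg\chi^\sigma_\nu\le\sigma_1-\ell(\nu),\qquad\deg w_\sigma=k|\sigma|-(k+1)\sigma_1 .$$
By (8), $x_{\sigma,\nu}$ has weight at most $\sigma_1-\ell(\nu)$. By (P), $\deg F^c(B)\le k|B|+1-s(B)$.

Expand $E(B)$ in (10) by the last formula in (2). The summand indexed by $\sigma$ and blocks $B_1,\dots,B_q$ has weight at most
$$-s(S)-(k|\sigma|-\sigma_1)-\sum_{t}(k|B_t|-1)\le-s(S).\tag{13}$$
This proves (a).

**Step 4: the top weight.** For $j\ge1$, equality in (13) requires that $k=1$, that $\sigma=(u)$ for some $u\ge0$, and that $|B_t|=1$ for all $t$.

The leading term of $\varphi_{(u)/(v)}$ is $\theta^{u-v}/(u-v)!$, and $\chi^{(v)}_\nu=1$. Thus the top-weight part of $x_{(u),\nu}$ is $(-\theta)^{u-|\nu|}/(u-|\nu|)!$. It reaches the weight $u-\ell(\nu)$ only if all parts of $\nu$ equal $1$. The leading term of $w_{(u)}$ is $u!^2/\theta^u$, and $F^c(B_t)=1/\theta$.

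Hence the weight $-s(S)$ occurs only at $r=j$, and only when all parts of $S$ equal $1$. Summing these contributions over $j$, with the factor $\prod_i y_i^{q_i}/q_i!$, gives
$$\exp\Big(-\frac{y_1y_2y_3}{n\theta}\Big)\sum_{u\ge0}\frac{u!^2}{(n\theta)^u}\prod_{i=1}^3\frac{(y_i-\theta)^u}{u!}
=\exp\frac{-\sum_{i<i'}y_iy_{i'}+\theta\sum_iy_i-\theta^2}{n}.$$
The contributions with $s(S)=2r$ are those free of $\theta$. This proves (b). ∎

## 5. Summing the terms with a long row

Put $\omega(j,q)=\min(2q/3,\ kj/2+q/6)$. As a minimum of linear forms, $\omega$ is superadditive.

**Lemma 7.** *For $j\ge1$ and $|\theta|\le2$, we have $|R_{j,S,r}(\theta)|\le C^r j^{\,r+\omega(j,s(S))}$.*

*Proof.* Until the last paragraph, let $\theta\in[1/2,1]$. We use the bound $z_\nu\le2^{|\nu|}\ell(\nu)!$.

**Step 1: a bound for $E$.** Let $B$ be balanced, of size $m\ge1$. Number the colours so that colours $1$ and $2$ have the fewest parts in $B$, say $s_1$ and $s_2$. Apply Lemma 4(b) to these two colours and Lemma 4(a) to the others. For every nonempty balanced $B'\subseteq B$, the function $f=F$ then satisfies
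$$|f(B')|\le C^{|B'|}\,|B'|!^k\,\ell(B'^1)!\,\ell(B'^2)!.\tag{14}$$

For any $f$ satisfying (14), the sum of $\prod_t|f(B_t)|$ over all *ordered* partitions of $B$ into nonempty balanced blocks is at most $C^mm!^ks_1!s_2!$. To see this, fix the block sizes $m_t$ and the numbers $s_{1,t},s_{2,t}$ of parts of the first two colours. There are at most $8^m$ choices. Colour $i\le2$ can then be distributed in at most $s_i!/\prod_ts_{i,t}!$ ways. Each of the other $k$ colours can be distributed in at most $m!/\prod_tm_t!$ ways.

This argument applies to every balanced subset of $B$. So $F^c$ satisfies (14) by (1), and we may apply the argument again with $f=F^c$.

By (P), a nonzero product $\prod_{t=1}^qF^c(B_t)$ requires $q\ge(s(B)-km)/2$. Passing from ordered to unordered partitions contributes $1/q!\le e^mm^{-q}$. Since $s_1!s_2!\le m^{2s(B)/3}$, formula (2) yields
$$|E(B)|\le C^m\,m^{km+\omega(m,s(B))}.\tag{15}$$

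**Step 2: a bound for $x$.** Let $|\nu|\le|\sigma|\le j$. We claim that, for complex $m$ with $9j\le|m|\le11j$,
$$|x_{\sigma,\nu}(m)|\le C^j\min\big(\sqrt{\ell(\nu)!},\ |\sigma|!/d'_\sigma\big).\tag{16}$$

First let $m>|\sigma|$ be an integer. Inclusion–exclusion in (9) gives
$$x_{\sigma,\nu}(m)=\sum_{\rho\subseteq\nu}(-1)^{\ell(\nu)-\ell(\rho)}\chi^{(m,\sigma)}_{\rho\cup(m+|\sigma|-|\rho|)},\tag{17}$$
where $\rho$ runs over the subsets of the parts of $\nu$. We have $d_\kappa\le d'_\kappa$ and $d'_{(m,\sigma)}\ge m!\,d'_\sigma$. So Lemma 4(a),(b) prove the bound in (16) at the integers $m=j+1,\dots,2j+1$.

Next, $\Pi_\sigma(m)x_{\sigma,\nu}(m)$ is a polynomial in $m$ over $\mathbb Q(\theta)$. Indeed, by (8), its only possible denominator factors involving $m$ are $m+u+v\theta$ with $v\ge1$. Suppose one survives in lowest terms. Then for all large integers $m$, the function $d'_\sigma\Pi_\sigma x_{\sigma,\nu}$ has a pole at $\theta=-(m+u)/v$. But it is a polynomial in $\theta$ by (6) and (17), a contradiction.

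The degree in $m$ is at most $\sigma_1\le j$, since $x_{\sigma,\nu}$ is bounded as $m\to\infty$. Lagrange interpolation from the $j+1$ integers above to $|m|\le11j$ costs a factor at most
$$\sum_{i=0}^j\frac{(14j)^j}{i!(j-i)!}\le C^j .$$
Moreover $|\Pi_\sigma|\le(4j)^{\sigma_1}$ at those integers, while $|\Pi_\sigma|\ge(7j)^{\sigma_1}$ for $|m|\ge9j$. This proves (16).

**Step 3: Cauchy's estimate.** Let $n$ be complex with $|n|=10j$. The prefactor in (10) is at most $C^jj^{-kj}$ in modulus, and $|V_{n-j}(\sigma)|\le C^j$. Use the first bound in (16) for the two colours with the fewest parts in $U$, and the second for the other $k$ colours. As $d'_\sigma\le2^{|\sigma|}d_\sigma$, we get
$$\Big|w_\sigma\prod_ix_{\sigma,U^i}(n-j)\Big|\le C^jj^{\,k|\sigma|+s(U)/3}\le C^jj^{\,k|\sigma|+\omega(|\sigma|,s(U))}.$$
The last inequality holds because a nonzero summand has $s(U)\le N|\sigma|\le3k|\sigma|$.

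There are at most $C^j$ nonzero summands. By (15) and superadditivity, $|R_{j,S}|\le C^jj^{\omega(j,s(S))}$ on the circle. The function is holomorphic in $|n|\ge10j$, including at $\infty$. Since $r\ge j$, Cauchy's estimate proves the lemma for $\theta\in[1/2,1]$.

Finally, a polynomial of degree at most $2r$ that is bounded by $1$ on $[1/2,1]$ is bounded by $C^r$ on $|\theta|\le2$, again by Lagrange interpolation. Lemma 6(a) completes the proof. ∎

**Proposition 8.** *If $\varepsilon=\varepsilon(k)$ is small enough, $L\le A\sqrt n$, and $n$ is large, then*
$$Z(\theta):=\sum_{j\le\varepsilon n}F^c_j/M_n$$
*has no poles in $|\theta|\le2$, and equals $Z_0+O(n^{-1/24})$ uniformly there.*

*Proof.* For small $\varepsilon$ and $j\le\varepsilon n$, Lemma 7 shows that the expansion of $R_{j,S}$ converges uniformly on $|\theta|\le2$. So $Z$ has no poles there, and by (11) it is the sum of all the $R_{j,S,r}n^{-r}$.

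Only sets $S$ with all $|S^i|\le j$ contribute. Such a set has $q\le Nj$ parts, and the product of $2^{-x}$ over its parts is at least $2^{-Nj}$. Hence the number of contributing sets with $q$ parts is at most
$$2^{Nj}L^q/q!.\tag{18}$$

*The range $n^{0.55}<j\le\varepsilon n$.* For large $n$ we have $L\le j$, so at most $C^j$ sets contribute. The profile has at most $n^{0.01}L\le j/\log n$ parts of value at most $0.01\log_2n$. A contributing set contains at most $Cj/\log n$ larger parts. Thus $j^{\omega(j,q)}\le j^q\le C^j$.

The contribution of $j$ is therefore at most $\sum_{r\ge j}(Cj/n)^r$, with $C$ independent of $A$. Choose $\varepsilon$ with $C\varepsilon\le1/2$. The whole range then contributes $O(2^{-n^{0.55}})$.

*The range $1\le j\le n^{0.55}$.* Put $\Delta=2r-q$. By Lemma 6(a), we may assume $\Delta\ge0$. Use Lemma 7 and (18), together with $1/q!\le e^jj^{-q}$ and $\omega(j,q)\le r/2+q/6$. The contribution of a triple $(j,q,r)$ is at most
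$$C_A^r\,n^{q/2-r}j^{\,3r/2-5q/6}=C_A^r\,j^{-r/6}\big(j^{5/6}n^{-1/2}\big)^\Delta\le C_A^r\,j^{-r/6}n^{-\Delta/24}.$$
For each $r$ there are at most $r(2r+1)$ pairs $(j,q)$. If $r\le Nj$ and $\Delta\ge1$, the bound is at most $C_A^r(r/N)^{-r/6}n^{-1/24}$. If $r>Nj$, then $\Delta>r$, and the bound is at most $(C_An^{-1/24})^r$. So the triples with $\Delta\ge1$ contribute $O(n^{-1/24})$ in total.

*The main term.* There remain $j=0$ and the triples with $\Delta=0$. If $k\ge2$, they sum to $1$ by Lemma 6(b). If $k=1$, their sum is obtained from
$$\sum_{r\le n^{0.55}}\frac{(-y_1y_2-y_1y_3-y_2y_3)^r}{r!\,n^r}$$
by replacing each $y_i^q$ with $f_i(f_i-1)\cdots(f_i-q+1)$. We have $f_i\le2A\sqrt n$. Using $f_i^q$ instead changes a monomial of degree $2r$ by at most $4r^2(2A\sqrt n)^{2r-1}$. The sum is therefore $Z_0+O(n^{-1/2})$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 3

Take $\varepsilon\le1/10$ as in Proposition 8, and put $\delta=\varepsilon/20$. No term has both a long row and a long column. The terms with a long row contribute $G(\theta)Z(\theta)$ to $H$. By transposition, those with a long column contribute $(-\theta)^gG(1/\theta)Z(1/\theta)$.

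Put $\Omega(\theta)=(-\theta)^gG(1/\theta)/G(\theta)$. On $\mathbb D_+$ we have $|i+\theta|\le|i+1/\theta|$ for every integer $i\ge1$, and so
$$|\Omega(\theta)|\le|\theta|^g.\tag{19}$$
By Proposition 5, for $\theta\in\mathcal D_n$,
$$H/G=Z(\theta)+\mathbf 1_{|\theta|>1/2}\,\Omega(\theta)Z(1/\theta)+O(e^{-\varepsilon n/5}).$$
The function $H/G-Z$ is holomorphic on $|\theta|\le1/(2n)$, so the maximum principle extends the estimate to that disc. For $\theta\in\mathbb D_+$ with $|\theta|\le1/2$, the quantity $\Omega$ is exponentially small, because $g\sim kn$. Proposition 8 now gives
$$H/G=Z_0(1+\Omega)+O(n^{-1/24})\qquad\text{on }\mathbb D_+ .\tag{20}$$
This is the theorem. ∎

### Proof of Theorem 1

The polynomials $\theta^i(1-\theta)^{g-2i}$, for $0\le i\le g/2$, form a basis of the polynomials satisfying (3). Write
$$\frac nzH=\sum_ia_i\theta^i(1-\theta)^{g-2i},\qquad\text{so that}\qquad h_{\boldsymbol\mu}=\sum_ia_ib^{g-2i}(1+b)^i .$$
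Let $g=2g_0+g_1$ with $g_1\in\{0,1\}$, and put $P(y)=\sum_ia_iy^{g_0-i}$. Then
$$\frac nzH(\theta)=\theta^{g_0}(1-\theta)^{g_1}P(\theta+\theta^{-1}-2).\tag{21}$$
Since $Z_0\ge e^{-12A^2}$, formula (20) at $\theta=0$ gives $a_0>0$ for large $n$.

We show that $P$ has no zero with $\operatorname{Re}y\ge0$. Write such a $y$ as $\theta+\theta^{-1}-2$, where $\theta=e^{-u-\mathrm iv}$, $u\ge0$ and $|v|\le\pi$. Then $\cosh u\cos v\ge1$. This forces $|v|<\pi/2$, so $\theta\in\mathbb D_+$. The inequalities $\cosh u\le e^{u^2/2}$ and $\cos v\le e^{-v^2/2}$ also force $|v|\le u$.

If $u\ge1/g$, then $|\Omega(\theta)|\le1/e$ by (19). So $H(\theta)\ne0$ by (20).

Otherwise $\theta=e^{-\zeta/g}$ with $|\zeta|<\sqrt2$. Consider the entire function
$$f(\zeta)=\frac{e^{\zeta/2}H(e^{-\zeta/g})}{Z_0G(1)}.$$
For $|\zeta|\le2$ we have $G(e^{\pm\zeta/g})/G(1)=1+O(\log n/n)$. Thus (20) gives
$$f(\zeta)=e^{\zeta/2}+(-1)^ge^{-\zeta/2}+o(1)$$
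uniformly on the right half of this disc. By (3), $f(-\zeta)=(-1)^gf(\zeta)$, so the estimate holds on the whole disc. By Rouché's theorem, $f$ has no zero there if $g$ is even. If $g$ is odd, it has exactly one zero, which is simple and located at $0$. In both cases (21) gives $P(y)\ne0$.

The real polynomial $P$ thus has positive leading coefficient, and all its zeros lie in the open left half-plane. It is a product of linear and quadratic factors with positive coefficients. Hence all the $a_i$ are positive.

For the last assertion, let $p(n)$ be the partition function. In a uniformly random partition of $n$, the expected number of parts equal to $x$ is
$$\sum_{t\ge1}\frac{p(n-tx)}{p(n)}\le\frac1x\sum_{t\ge1}\frac{p(n-t)}{p(n)}\le\frac{C\sqrt n}x,$$
by the monotonicity of $p$ and the Hardy–Ramanujan formula. So $\mathbb EL\le C\sqrt n$ and $\mathbb Es\le C\sqrt n\log n$. By Markov's inequality, the proportion of profiles that are not $(A,\delta)$-tame is at most $C/A+o(1)$. Since $A$ is arbitrary, the assertion follows. ∎

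### Proof of Theorem 2

Choose $K\ge\max(n_0(k,N),N/\delta)$ so large that $N\sqrt{2m}\le\delta m/\log m$ for all $m\ge K$.

Let $B\subseteq\mathcal P$ be nonempty and balanced, of size $m$. Then $m\ge D\ge K$. A colour satisfying condition 2 or 3 has at most $\sqrt{2m}$ parts in $B$, and so contributes at most $\sqrt m$ to $L(B)$. A colour satisfying condition 1 has at most $m/(K\log m)$ parts in $B$, and contributes at most $n2^{-K\log n}\le1$. Hence $B$ is $(N,\delta)$-tame, and $h_B\in\mathbb Q_{\ge0}[b]$ by Theorem 1.

Write $z(B)=\prod_iz_{B^i}$. The first formula in (2) reads
$$c_{\boldsymbol\mu}=\frac{z_{\mu^1}}z\sum_\pi(1+b)^{\ell(\mu^1)-\#\pi}\prod_{B\in\pi}\frac{z(B)}{|B|}\,h_B .$$
Every block contains a part of $\mu^1$, so the exponents are nonnegative. Thus $c_{\boldsymbol\mu}$ has nonnegative coefficients, and they are integers by (P).

The combinatorial form of the conjecture follows. The value $c_{\boldsymbol\mu}(1)$ counts the $k$-tuples of matchings with the given profile, and $c_{\boldsymbol\mu}(0)$ counts the bipartite ones [BD1, Theorems 1.1 and 1.2]. Assign the value $0$ to the bipartite tuples. For each $i\ge1$, assign the value $i$ to exactly $[b^i]c_{\boldsymbol\mu}$ of the others. ∎
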